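\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\def\vH{\vec{H}}
\def\vG{\vec{G}}

\begin{document}
\title[Complete subdivisions in digraphs of large outdegree]{A short proof of a theorem on
complete subdivisions in digraphs of large outdegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhn, Osthus and Young proved that minimum outdegree at least~$d$ forces an $n$-vertex
digraph to contain a subdivision of the complete digraph on $\lfloor d^2/(8n^{3/2})\rfloor$
vertices. We give a short, self-contained proof of this bound, in which the subdivided
edges are found by walking backwards through an ordering of the vertices. The same orderings
also give the better bound $\lfloor d/(6\sqrt{n})\rfloor$ whenever $d\ge 6\sqrt{n}\ln n$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

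In an undirected graph, large average degree forces a subdivision of the complete graph
on~$\ell$ vertices. This is a theorem of Mader~\cite{Mader67}, and by results of Bollob\'as
and Thomason~\cite{BT} and of Koml\'os and Szemer\'edi~\cite{KS} an average degree of
order~$\ell^2$ suffices. Digraphs behave differently. Thomassen~\cite{Thomassen} found
$n$-vertex digraphs of minimum outdegree about $\frac12\log_2 n$ in which all directed
cycles are odd, and these contain no subdivision of the complete digraph on three vertices.
(In a complete digraph, any two vertices are joined in both directions.)
Mader~\cite{Mader85} conjectured that large minimum outdegree does force a subdivision of
any given transitive tournament; see~\cite{Steiner} for a recent account of this problem.

For complete digraphs, then, the outdegree has to grow with the number of vertices.
K\"uhn, Osthus and Young showed that a large multiple of~$n^{3/4}$ is enough.

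\begin{thm}[\textbf{K\"uhn, Osthus and Young~\cite{KOY}}]\label{thm:main}
Every digraph~$\vG$ with $n$ vertices and minimum outdegree at least $d\ge 0$ contains a
subdivision of the complete digraph on $\lfloor d^2/(8n^{3/2})\rfloor$ vertices.
\end{thm}

As they point out, complete bipartite digraphs show that this has the right order of
magnitude when $d=cn$ for a fixed $0<c\le 1/2$. Their proof, which is the only one we are
aware of, cuts the digraph repeatedly along small separators. A recursion for the densities
of the successive subdigraphs bounds the number of cuts and thus the loss in outdegree.
In the last subdigraph, Menger's theorem provides many internally disjoint dipaths between
vertices of large indegree, and an averaging argument shows that half of these are short.

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}, with the
same constant, which needs no separators, no recursion and no form of Menger's theorem.
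It rests on Lemma~\ref{lemma:order}. This gives a subdigraph~$\vH$ such that for each
vertex~$y$ of large indegree, the vertices of~$\vH$ can be ordered so that each of them
sends an edge to~$y$ or has many outneighbours before it. To reach~$y$, we keep moving to
the earliest unused outneighbour. Each move jumps a long way back, so the resulting dipath
is automatically short.

Lemma~\ref{lemma:order} can also be combined with a random colouring. This lowers the
outdegree needed for a fixed complete digraph from order~$n^{3/4}$ to order $\sqrt{n\ln n}$.
The proof of Theorem~\ref{thm:main} does not depend on this additional result.

\begin{thm}\label{thm:better}
Let $\ell$ be a positive integer. Every digraph~$\vG$ with $n$ vertices and minimum
outdegree at least $4\sqrt{n\ell(\ell+\ln n)}$ contains a subdivision of the complete
digraph on~$\ell$ vertices.
\end{thm}

In particular, if the minimum outdegree is at least $d\ge 6\sqrt{n}\ln n$, then one can
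take $\ell=\lfloor d/(6\sqrt{n})\rfloor$.

Several ingredients come from earlier work. From~\cite{KOY} we keep the plan of choosing
branch vertices of indegree at least~$d/2$ in a dense subdigraph and joining them one pair at a time
by dipaths with at most $8n^2/d^2$ inner vertices. Passing to a smallest subgraph which
satisfies a linear inequality is a device of Mader~\cite{Mader72}, recently applied to
regular digraphs by Steiner~\cite{Steiner}. Ordering vertices by repeatedly removing one of
small degree is the familiar idea behind degeneracy orderings. Grzesik, R\"odl and
Volec~\cite{GRV} used it in digraphs of large outdegree to find subdigraphs of large minimum
in- and outdegree. In the proof of Theorem~\ref{thm:better}, the random colouring is in the
spirit of Alon and Linial~\cite{AL}, and the rule for keeping the dipaths disjoint is taken
from the pebbling game of Fortune, Hopcroft and Wyllie~\cite{FHW}.

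\section{Proof of Theorem~\ref{thm:main}}

We first fix our notation. All digraphs are finite and have no loops or parallel edges, but
two edges in opposite directions are allowed. A digraph~$\vG$ has $|\vG|$ vertices and
minimum outdegree $\delta^+(\vG)$, and $\vG-B$ arises from~$\vG$ by deleting the vertex
set~$B$. A \emph{subdivision of the complete digraph on~$\ell$ vertices} consists of a
set~$X$ of $\ell$ \emph{branch vertices} and a dipath from~$x$ to~$y$ for each ordered pair
of distinct $x,y\in X$, where no inner vertex of one of these dipaths lies in~$X$ or on
another of them.

\begin{lemma}\label{lemma:order}
Suppose that $|\vG|=n$ and $\delta^+(\vG)\ge d>0$, and put $k:=d^2/(8n)$. Then there are a
subdigraph~$\vH$ of~$\vG$ and a set $Y\subseteq V(\vH)$ such that
\begin{itemize}
\item[{\rm (i)}] $|Y|\ge 2k$,
\item[{\rm (ii)}] for each $y\in Y$ there is an ordering of~$V(\vH)$ in which every vertex
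is an inneighbour of~$y$ or has more than $2k$ outneighbours before it.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a nonempty subdigraph~$\vH$ of~$\vG$ with as few vertices as possible such that
\begin{equation}\label{eq:min}
\delta^+(\vH)\ge \frac{d}{2}+\frac{d}{2n}|\vH|.
\end{equation}
This is possible as~$\vG$ itself satisfies~(\ref{eq:min}). Let~$Y$ be the set of vertices
whose indegree in~$\vH$ is at least~$d/2$.

Since $|\vH|>\delta^+(\vH)\ge d/2$, inequality~(\ref{eq:min}) gives $\delta^+(\vH)>d/2+2k$.
So if~(i) failed, then $\vH-Y$ would be nonempty and have minimum outdegree greater
than~$d/2$. It would then have a vertex of indegree greater than~$d/2$, contrary to the
definition of~$Y$.

For~(ii), start by listing the inneighbours of~$y$ in~$\vH$. Suppose that the set~$B$ of
vertices listed so far is not yet all of~$V(\vH)$. We have $|B|\ge d/2>0$, so by the
minimality of~$\vH$ some vertex~$v$ of $\vH-B$ has fewer than
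$\frac d2+\frac{d}{2n}(|\vH|-|B|)$ outneighbours in $\vH-B$. By~(\ref{eq:min}), $v$ has more
than $\frac{d}{2n}|B|\ge 2k$ outneighbours in~$B$, so we can list~$v$ next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $d>0$. Take $k$, $\vH$ and~$Y$ from Lemma~\ref{lemma:order}. The required
number of branch vertices is $\ell:=\lfloor k/\sqrt{n}\rfloor$, and $\ell\le k\le n$.
By~(i) we can choose a set $X\subseteq Y$ of size~$\ell$. We join the ordered pairs of
distinct vertices of~$X$ one after another, each by a dipath with at most $n/k$ inner
vertices.

Let $(x,y)$ be the next pair, and let~$U$ consist of~$X$ and the inner vertices of all the
dipaths found so far. Then
$$
|U|\le \ell+\ell(\ell-1)\frac nk\le \ell^2\,\frac nk\le k.
$$
Consider the ordering which~(ii) provides for~$y$. Start at~$x$ and, as long as the current
vertex is not an inneighbour of~$y$, move to its earliest outneighbour outside~$U$. By~(ii),
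such a current vertex is preceded by more than $2k-|U|\ge k$ of its outneighbours
outside~$U$. So the move is possible, and it takes us back by more than~$k$ places. Hence we
arrive at an inneighbour of~$y$ after at most $n/k$ moves, without repeating a vertex.
Adding the edge to~$y$ gives a dipath from~$x$ to~$y$ with at most $n/k$ inner vertices,
none of which lies in~$U$.
\end{proof}

\section{Proof of Theorem~\ref{thm:better}}

Here we do not control the lengths of the dipaths. Instead, each branch vertex receives its
own supply of vertices for the dipaths which end at it.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Apply Lemma~\ref{lemma:order} with $d:=4\sqrt{n\ell(\ell+\ln n)}$, so that
$k=2\ell(\ell+\ln n)$. Choose $X\subseteq Y$ of size~$\ell$, and for each $y\in X$ fix an
ordering as in~(ii), which we call the \emph{$y$-ordering}. Give each vertex of $\vH-X$ a
colour from the set~$X$, uniformly and independently at random.

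Suppose that $y\in X$ and that $v\in V(\vH)$ is not an inneighbour of~$y$. Let~$Z$ count the
outneighbours of~$v$ which have colour~$y$ and precede~$v$ in the $y$-ordering. Then~$Z$ is
binomially distributed, with more than $2k-\ell$ trials and success probability~$1/\ell$.
By Markov's inequality,
$$
\mathbb{P}(Z<\ell)\le 2^{\ell}\,\mathbb{E}\big(2^{-Z}\big)
\le 2^{\ell}\Big(1-\frac1{2\ell}\Big)^{2k-\ell}
\le 2^{\ell}e^{1/2-k/\ell}=\frac{2^{\ell}e^{1/2-2\ell}}{n^2}<\frac1{n^2}.
$$
There are at most~$n^2$ such pairs $(v,y)$, so we can fix a colouring in which $Z\ge\ell$
for all of them.

Now fix $y\in X$. We grow $\ell-1$ disjoint dipaths, which initially are the single vertices
of $X\setminus\{y\}$. Call a dipath \emph{unfinished} if its last vertex is not an
inneighbour of~$y$. In each step, select the unfinished dipath whose last vertex~$v$ comes
latest in the $y$-ordering. Extend it to an outneighbour of~$v$ which has colour~$y$,
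precedes~$v$ and is not the last vertex of any of the $\ell-1$ dipaths. Such a vertex exists
since $Z\ge \ell$. The vertices playing the role of~$v$ come earlier and earlier in the
$y$-ordering. So every vertex from which a dipath has already been extended comes after the
new vertex, and the dipaths remain disjoint.

When no unfinished dipath is left, we add the edges to~$y$. This gives internally disjoint
dipaths to~$y$ from all other vertices of~$X$, and all their inner vertices have colour~$y$.
Doing this for every $y\in X$ yields the subdivision.
\end{proof}

\end{document}
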